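\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\bG{\mathbb G}
\newcommand\bT{\mathbb T}
\newcommand\bU{\mathbb U}
\newcommand\bV{\mathbb V}
\newcommand\bA{\mathbb A}
\newcommand\bZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\cA{\mathcal A}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\fm{\mathfrak m}
\newcommand\fo{\mathfrak o}
\newcommand\bfB{\mathbf B}
\newcommand\sV{\mathsf V}
\newcommand\tw[1]{\langle #1\rangle}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\La{La}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Res{Res}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
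\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\title{The closed Drinfeld stratum for an arbitrary Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology of the closed Drinfeld stratum of a parahoric Deligne--Lusztig variety whenever no Frobenius orbit of roots is entirely positive. This includes every unramified elliptic torus, with every Borel subgroup, in every residue characteristic. On the pro-unipotent piece of the stratum, each torus eigenspace is irreducible and lies in one degree. We give its degree, dimension and Frobenius eigenvalue, and decide when the stratum is a maximal variety. Without the hypothesis, the cohomology of any affine variety can occur.
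\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hermitian curve $y^q+y=x^{q+1}$ has as many $\FF_{q^2}$-points as its Betti numbers allow, and its first cohomology group is a multiplicity-free sum of Heisenberg representations. Boyarchenko and Weinstein \cite{BW} found higher-dimensional \emph{maximal varieties} of this kind in the Lubin--Tate tower, and Chan \cite{Cha20} found more in Lusztig's construction for division algebras. Chan and Ivanov \cite{CI} gave these examples a general setting. The parahoric Deligne--Lusztig variety $X_h$ attached to an unramified maximal torus $T$ and a Borel subgroup $B\supset T$ has a \emph{Drinfeld stratification}, whose closed stratum is a finite union of copies of a variety $X_h^1$. Their main result \cite[Theorem 6.1.1]{CI} concerns inner forms of $\GL_n$ and one particular Coxeter pair $(T,B)$. It says that each torus eigenspace in the cohomology of $X_h^1$ is irreducible and lies in one explicit degree, and that $X_h^1$ is maximal.

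Ivanov and Nie extended this to Coxeter pairs in other groups, under a condition on the residue characteristic $p$ \cite[Theorem 1.1]{IN24}. In \cite{IN25} they treat elliptic tori. There they obtain concentration in one degree, and the Frobenius eigenvalue up to a sign, when $p$ is not a torsion prime; they obtain irreducibility when $B$ is \emph{convex}. Alternating sums of the cohomology of the strata are studied in \cite[\S7]{Cha24} for characters with a Howe factorization, and Takaya \cite{Tak} computes one generic step of the induction in all residue characteristics. Most recently, Liu, Nie and Yu \cite{LNY} have dispensed with Howe factorizations in the study of $X_h$, for elliptic $T$ and convex $B$. Convexity provides a Steinberg cross-section, which is the starting point of their calculation.

We show that for the closed stratum no condition on $p$ is needed, and that convexity and ellipticity can both be replaced by one weaker condition: \emph{every Frobenius orbit of roots contains a negative root}. If $T$ is elliptic, this holds for every $B$. Under this condition, Theorem \ref{t:main} states that for every character $\chi$,
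\[
H_c^i(X_h^1,\Ql)[\chi]\cong\begin{cases}\pi_\chi&\text{if } i=r_\chi,\\ 0&\text{otherwise,}\end{cases}
\]
where the $\pi_\chi$ are irreducible, pairwise nonisomorphic, and independent of $B$. The degree $r_\chi$, the dimension of $\pi_\chi$ and the Frobenius eigenvalue, sign included, are given by closed formulas in the depths of $\chi$ along the coroots. This yields an exact criterion for maximality (Corollary \ref{c:maximal}), which some elliptic tori fail (Example \ref{ex:Sp6}).

Part of the theorem needs no hypothesis: for every pair $(T,B)$, the representation $\pi_\chi$ occurs exactly once in the cohomology of $X_h^1$, and it does so in degree $r_\chi$. One might hope that the rest of the cohomology is equally simple. In Section \ref{s:sharp} we show that it is not. At a special point of the building, our condition is necessary for all eigenspaces to be irreducible. Moreover, once the condition is dropped, the cohomology of any affine variety over $\FF_q$ occurs in some $X_h^1$ (Theorem \ref{t:universal}). We leave open whether the condition is necessary at every point, and we make no claims about the other strata.

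Instead of choosing coordinates on $X_h^1$, we write each eigenspace as a Frobenius trace of an idempotent sheaf. A rank-one identity then lets us enlarge this idempotent, one affine root at a time, until it factors through two opposite Borel subgroups (Proposition \ref{p:saturation}). This is the main new step. The other ingredients have precedents. Products of idempotents of opposite unipotent radicals are used by Dat \cite{Dat} and Crisp--Meir--Onn \cite{CMO}, and idempotent sheaves on unipotent groups by Boyarchenko--Drinfeld \cite{BD}. Section \ref{s:chains} imitates the Gindikin--Karpelevich reduction to rank one. The cyclic shift and the method for computing inner products come from \cite{DL}. The half-depth subgroups of Section \ref{s:heis} are of the type introduced by Roche \cite{Roc} and Yu \cite{Yu}, and appear for all $p$ in \cite{LNY}. Cohomology calculations for Heisenberg groups like the one we need appear in \cite{BW,IN24,Tak}.

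\section{Notation}

Let $k$ be a nonarchimedean local field with residue field $\FF_q$ of characteristic $p$, and let $\ell\ne p$ be a prime. Write $k_n$ for the unramified extension of degree $n$. Let $\breve k$ be the completed maximal unramified extension, with valuation $v$, ring of integers $\mathcal O$ and maximal ideal $\fm$. Let $G$ be a connected reductive group over $k$ with Frobenius $F$, and let $T$ be a $k$-rational maximal torus which splits over $\breve k$, with root system $\Phi$. Fix an $F$-fixed point $x$ of the apartment of $T$, an integer $h\ge2$, and an integer $N\ge1$ such that $F^N$ fixes every root.

We work with perfect schemes. This does not affect \'etale cohomology, and it makes $F$ an automorphism. We write $H_c^\bullet=\bigoplus_iH^i_c$ for geometric cohomology, with its grading and its action of the geometric Frobenius $\Fr_{q^N}$. The letter $Q$ denotes a power of $q^N$.

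Let $\bG$ be the connected unipotent group over $\FF_q$ with $\bG(\overline\FF_q)=G(\breve k)_{x,0+}/G(\breve k)_{x,(h-1)+}$, and let $\bT\subset \bG$ be the subgroup attached to $T$. These are called $\bG_h^1$ and $\bT_h^1$ in \cite{CI}. The Lang map is $\La(g)=g^{-1}F(g)$.

Choose parametrizations $u_{\pm\alpha}$ of the root groups coming from homomorphisms $\SL_2\to G$ over $k_N$. The point $x$ assigns to $u_\alpha(z)$ a \emph{level} $v(z)+x_\alpha$, where $x_{-\alpha}=-x_\alpha$, and $F$ preserves levels. The levels occurring in the root subgroup $\bU_\alpha\subset\bG$ form the set $\Lambda_\alpha=(x_\alpha+\bZ)\cap(0,h-1]$, which has $h-1$ elements. Superscripts $\ge s$ and $>s$ on $\bG$, $\bT$, $\bU_\alpha$ denote their Moy--Prasad \emph{filtration subgroups}. We have $[\bG,\bG^{\ge s}]\subset\bG^{>s}$. The product map $\bT\times\prod_\alpha\bU_\alpha\to\bG$ is an isomorphism for any order of the factors, compatibly with the filtrations \cite[\S6.4]{BT}. A calculation in $\SL_2$ gives
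\begin{equation}\label{e:SL2}
u_{-\alpha}(y)\,u_\alpha(z)=u_\alpha\Big(\frac z{1+yz}\Big)\,\alpha^\vee(1+yz)^{-1}\,u_{-\alpha}\Big(\frac y{1+yz}\Big).
\end{equation}
A subgroup $H\subset\bG$ is \emph{standard} if it is the product of a filtration subgroup of $\bT$ and filtration subgroups $H_\alpha\subset\bU_\alpha$. Counting points shows that the order of the factors is then irrelevant.

All Borel subgroups contain $T$ and are defined over $\breve k$. We write $\Phi_B$ for the roots of $B$ and $B^-$ for the opposite of $B$, and we put $\bU_B=\prod_{\alpha\in\Phi_B}\bU_\alpha$. We say that $B,B'$ are \emph{adjacent along $\alpha$} if $\Phi_B\smallsetminus\Phi_{B'}=\{\alpha\}$. In this case
\begin{equation}\label{e:adjacent}
\bU_B=\bV\bU_\alpha,\qquad \bU_{B'}=\bV\bU_{-\alpha},\qquad \bU_{B^-}=\bV^-\bU_{-\alpha},\qquad \bU_{B'^-}=\bV^-\bU_\alpha,
\end{equation}
where $\bV=\bU_B\cap\bU_{B'}$ and $\bV^-=\bU_{B^-}\cap\bU_{B'^-}$ are normalized by $\bT$, $\bU_\alpha$ and $\bU_{-\alpha}$.

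\section{The closed stratum}

\subsection{The schemes $S_h^1$ and $X_h^1$}

For a Borel subgroup $B$, put
\[
S_h^1=\La^{-1}(\bU_B)\subset\bG,\qquad X_h^1=S_h^1/(\bU_B\cap F^{-1}\bU_B).
\]
The group $\bG^F\times\bT^F$ acts by left and right multiplication. The cohomologies of these two schemes differ by an even shift and the corresponding Tate twist. Set
\[
\Delta_B=\Phi_B\smallsetminus F\Phi_B,\qquad \Psi_B=\bigcap_{i\in\bZ}F^i\Phi_B .
\]
Then $\dim X_h^1=(h-1)\,\#\Delta_B$.

\begin{definition}
The Borel subgroup $B$ is \emph{mixing} if $\Psi_B=\varnothing$.
\end{definition}

If $T$ is elliptic, the roots in any $F$-orbit sum to zero, so every $B$ is mixing. Other tori can also lie in mixing Borel subgroups; for example, $B$ is mixing whenever $FB=B^-$.

\subsection{The main theorem}

Let $\chi\colon\bT^F\to\Ql^\times$ be a character. For $\alpha\in\Phi$, let $d_\alpha$ be the least integer $d\ge0$ such that $\chi\circ\Nm_{k_N/k}\circ\,\alpha^\vee$ is trivial on $k_N\cap(1+\fm^{d+1})$. Thus $d_\alpha\le h-1$. Put
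\[
c_\alpha=\#\{\lambda\in\Lambda_\alpha:\lambda<d_\alpha\}=\begin{cases}\max(d_\alpha-1,0)&\text{if }x_\alpha\in\bZ,\\ d_\alpha&\text{otherwise.}\end{cases}
\]
These numbers do not change if we replace $\alpha$ by $-\alpha$ or $F\alpha$, or $\chi$ by $\chi^{-1}$. We write $c_\fo$ for the value of $c_\alpha$ on an $F$-orbit $\fo\subset\Phi$, and we call $\fo$ \emph{symmetric} if $\fo=-\fo$. Define
\[
r_\chi=\sum_{\alpha\in\Delta_B}\big(2(h-1)-c_\alpha\big),\qquad \varepsilon_\chi=\prod_{\fo\text{ symmetric}}(-1)^{c_\fo N/\#\fo}.
\]

\begin{theorem}\label{t:main}
There are pairwise nonisomorphic irreducible representations $\pi_\chi$ of $\bG^F$, indexed by the characters $\chi$ of $\bT^F$, such that
\[
\dim\pi_\chi=q^{\frac12\sum_{\alpha\in\Phi}c_\alpha}
\]
and such that the following hold for every Borel subgroup $B\supset T$.
\begin{enumerate}[label=(\alph*)]
\item The representation $\pi_\chi$ occurs exactly once in $H_c^\bullet(X_h^1,\Ql)$. It lies in $H_c^{r_\chi}(X_h^1,\Ql)[\chi]$, and $\Fr_{q^N}$ acts on it by $\varepsilon_\chi q^{Nr_\chi/2}$.
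\item Suppose that $c_\alpha=h-1$ for all $\alpha\in\Psi_B$. Then $H_c^i(X_h^1,\Ql)[\chi]$ is $\pi_\chi$ for $i=r_\chi$ and is zero for $i\neq r_\chi$.
\end{enumerate}
In particular, the conclusion of \textup{(b)} holds for all $\chi$ if $B$ is mixing, and hence for all $\chi$ and all $B$ if $T$ is elliptic.
\end{theorem}

The proof occupies Sections \ref{s:conv}--\ref{s:eigen}. We first draw some consequences.

\subsection{Maximality and independence of the Borel subgroup}

A variety over $\FF_{q^N}$ is \emph{maximal} \cite{BW} if $\Fr_{q^N}$ acts on each $H^i_c$ by $(-1)^iq^{Ni/2}$. The number $\#(\Delta_B\cap\fo)$ is half the number of sign changes around the cycle $\fo$. It is therefore the same for $\fo$ and $-\fo$, and it is odd if $\fo$ is symmetric. Hence
\begin{equation}\label{e:parity}
r_\chi\equiv\sum_{\fo\text{ symmetric}}c_\fo\pmod 2.
\end{equation}
Comparing this with $\varepsilon_\chi$ gives:

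\begin{corollary}\label{c:maximal}
Let $B$ be mixing. Then $\Fr_{q^{2N}}$ acts on $H^i_c(X_h^1,\Ql)$ by $q^{Ni}$. The variety $X_h^1$ is maximal over $\FF_{q^N}$ if and only if, for every $\chi$, the sum of the $c_\fo$ over the symmetric orbits with $N/\#\fo$ even is an even number. This holds if all symmetric orbits have length $N$.
\end{corollary}

In the setting of \cite[Theorem 6.1.1]{CI} every orbit has length $n$, so $X_h^1$ is maximal over $\FF_{q^n}$ for each of the $n!$ Borel subgroups containing $T$.

\begin{example}\label{ex:Sp6}
Let $G=\Sp_6$ and $h=3$. Let $x$ be hyperspecial and let $T$ be the elliptic torus for which $F$ acts on characters by $e_1\mapsto e_2\mapsto-e_1$ and $e_3\mapsto-e_3$. Then $4\mid N$. Take $\chi$ trivial on the rank-two factor of $T$ and of depth $2$ on the rank-one factor. Then $c_\alpha=1$ if $\alpha$ involves $e_3$, and $c_\alpha=0$ otherwise. The only symmetric orbit involving $e_3$ is $\{\pm2e_3\}$. So $r_\chi$ is odd while $\varepsilon_\chi=1$, and $X_3^1$ is not maximal for any $B$ or $N$. Thus the sign proposed in \cite[Conjecture 1.2]{IN24} has to be modified, a possibility already raised in \cite{IN25}.
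\end{example}

Let $\bG_h\supset\bG$ and $\bT_h\supset\bT$ be the groups attached to $G(\breve k)_{x,0}/G(\breve k)_{x,(h-1)+}$. In the notation of \cite[\S3.3]{CI}, the whole closed stratum is $S_h^{(T)}=\{g\in\bG_h:g^{-1}F(g)\in\bU_B\}$.

\begin{corollary}
Let $\theta$ be a character of $\bT_h^F$ and let $B$ be mixing. Then $H^i_c(S_h^{(T)},\Ql)[\theta]$ is nonzero for exactly one $i$, and this representation of $\bG_h^F$ does not depend on $B$.
\end{corollary}

\begin{proof}
Write $\bT_h^F=\mu\times\bT^F$ with $\mu$ of order prime to $p$, and let $\chi=\theta|_{\bT^F}$. By Lang's theorem $S_h^{(T)}=\bG_h^F\times^{\bG^F}S_h^1$. So the eigenspace is induced from the representation $\theta|_\mu\otimes H^i_c(S_h^1,\Ql)[\chi]$ of $\mu\ltimes\bG^F$, where $\mu$ acts on $S_h^1$ by conjugation. This gives the first claim.

Two extensions of $\pi_\chi$ to $\mu\ltimes\bG^F$ differ by a character of $\mu$. It therefore suffices to show that the trace of each $\zeta\in\mu$ on $H_c^\bullet(S_h^1,\Ql)[\chi]$ is nonzero and independent of $B$. The fixed locus of $\zeta$ is the scheme $S_h^1$ for $G'=Z_G(\zeta)^\circ$ and its mixing Borel subgroup $B\cap G'$. By the fixed point formula \cite[Theorem 3.2]{DL} and Theorem \ref{t:main}, the trace is $(-1)^{r_\chi+r'_\chi}\dim\pi'_\chi$, where primes refer to $G'$. Now use \eqref{e:parity}.
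\end{proof}

\section{Convolution of idempotents}\label{s:conv}

\subsection{Eigenspaces as traces}

We work in $D^b_c(\bG_{\FF_{q^N}},\Ql)$ and write $KK'$ for convolution with compact supports. Pullbacks are denoted by their stalks, as in $K(g^{-1}g')$, and $FK=F_*K$. Put $\tw n=[2n](n)$, and write $K\sim K'$ if $K\cong K'\tw n$ for some $n\in\bZ$. In every such relation below, $n$ depends on $\chi$ only through the $d_\alpha$, so it is the same for $\chi^{-1}$.

For a closed irreducible subset $Z\subset\bG$, let $e_Z$ be the constant sheaf on $Z$ twisted by $\tw{\dim Z}$. For a multiplicative local system $\cM$ on a connected subgroup $H$, let $e_{H,\cM}=\cM\tw{\dim H}$. Connected subgroups of $\bG$ are affine spaces, and a nontrivial multiplicative local system on a connected group has no cohomology. This gives the following standard rules (compare \cite{BD}), which we use freely. All subgroups in them are connected.
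\begin{enumerate}[label=(C\arabic*)]
\item If $V\cap W$ is connected, then $e_Ve_W\cong e_{VW}$.
\item The object $e_V$ commutes with every complex supported on the normalizer of $V$.
\item If $H'\subset H$, the product of $e_{H,\cM}$ and $e_{H',\cM'}$ in either order is $e_{H,\cM}$ if $\cM|_{H'}\cong\cM'$, and is zero otherwise.
\end{enumerate}

Let $\cL$ be the $F$-stable multiplicative local system on $\bT$ attached to $\chi$ by the Lang isogeny. We normalize it so that $\bT^F$ acts through $\chi$ on the cohomology of the trivial local system $\La^*\cL$. Its trace function on $\bT(\FF_Q)$ is $\chi\circ\Nm$ or its inverse. So for $1\le j\le h$, the pullback $\cL_\alpha=(\alpha^\vee)^*\cL$ is trivial on $(1+\fm^j)/(1+\fm^h)$ if and only if $j>d_\alpha$. Put
\[
e_\chi=e_{\bT,\cL},\qquad e_\alpha=e_{\bU_\alpha},\qquad b_B=e_\chi e_{\bU_B},\qquad \tau(K)=H_c^\bullet(\bG,\La^*K).
\]
The graded space $\tau(K)$ has commuting actions of $\bG^F$, by left translation, and of $\Fr_{q^N}$. Isomorphisms between such spaces are understood to respect all this structure.

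\begin{lemma}\label{l:tau}
\begin{enumerate}[label=(\alph*)]
\item $\tau(KK')\cong\tau(K'\,FK)$.
\item If $Z\subset \bG$ is closed, irreducible and stable under conjugation by $\bT$, then
\[
\tau(e_\chi e_Z)\cong H^\bullet_c(\La^{-1}(Z),\Ql)[\chi]\tw{\dim Z}.
\]
In particular, $\tau(b_B)\cong H_c^\bullet(X_h^1,\Ql)[\chi]\tw{\dim X_h^1}$.
\item If $K$ is supported on an $F$-stable connected subgroup $H$, then $\tau(K)$ is induced from the representation $H^\bullet_c(H,\La^*K)$ of $H^F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\tau(KK')$ is the cohomology of $\bG^2$ with coefficients in $K(g^{-1}g')\otimes K'(g'^{-1}Fg)$. The automorphism $(g,g')\mapsto(g',Fg)$ proves (a).

Up to a twist, $\tau(e_\chi e_Z)$ is the cohomology of $\{(g,t)\in\bG\times\bT:\La(g)\in tZ\}$ with coefficients in $\cL(t)$. The map $(s,t')\mapsto(st',\La(t'))$ identifies this scheme with $(\La^{-1}(Z)\times\bT)/\bT^F$, and (b) follows from the K\"unneth formula. Part (c) holds because $\La^{-1}(H)=\bG^FH$.
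\end{proof}

\subsection{Rank one}

For a filtration subgroup $W\subset\bU_\alpha$, let
\[
W^\perp=\{u_{-\alpha}(y)\in\bU_{-\alpha}: v(yz)>d_\alpha\text{ for all }u_\alpha(z)\in W\}.
\]
Since $v(yz)$ is the sum of the two levels, an element of level $\lambda$ lies in $W^\perp$ if and only if the level $d_\alpha-\lambda$ does not occur in $W$. In particular $\bU_\alpha^\perp=\bU_{-\alpha}^{\ge d_\alpha}$, which has codimension $c_\alpha$ in $\bU_{-\alpha}$.

\begin{lemma}\label{l:rank one}
Let $W\subset\bU_\alpha$ and $V\subset\bU_{-\alpha}$ be filtration subgroups. Put $V'=V\cap W^\perp$ and $n=\dim V/V'$. Then
\[
e_\chi e_We_Ve_W\cong e_\chi e_We_{V'}\tw n\cong e_\chi e_{V'}e_W\tw n.
\]
\end{lemma}

\begin{proof}
The left side is the pushforward of $\cL(t)\tw{\dim\bT W+\dim V+\dim W}$ along the multiplication map $\bT W\times V\times W\to\bG$, where $t$ is the $\bT$-component of the first factor. By \eqref{e:SL2}, for $\beta\in\bT W$ we have $\beta\, u_{-\alpha}(y)u_\alpha(z)=\beta'u_{-\alpha}(y')$ with $\beta'\in\bT W$ and $y'=y/(1+yz)$. The map $(\beta,y,z)\mapsto(\beta',y',z)$ is an automorphism of $\bT W\times V\times W$, and $1+yz=(1-y'z)^{-1}$. In the new coordinates, multiplication is the map which forgets $z$, and the local system is $\cL(t')\otimes\cL_\alpha(1-y'z)^{-1}$.

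For fixed $y'$, the map $z\mapsto y'z$ is a homomorphism with connected kernel from $W$ onto some $\fm^j/\fm^h$. If $u_{-\alpha}(y')\notin V'$, then $j\le d_\alpha$, so the cohomology of the fiber vanishes. On $V'\times W$ the factor $\cL_\alpha(1-y'z)$ is trivial. This gives the first isomorphism. To get the second, apply the first to $\chi^{-1}$ and pull back by inversion.
\end{proof}

Taking $W=\bU_\alpha$, we obtain
\begin{equation}\label{e:absorb}
e_\chi\,e_\alpha e_Ve_\alpha\,e_{-\alpha}\cong e_\chi e_\alpha e_{-\alpha}\tw n,\qquad e_\chi\,e_{-\alpha}\,e_\alpha e_Ve_\alpha\cong e_\chi e_{-\alpha}e_\alpha\tw n,
\end{equation}
where $n=c_\alpha$ if $V=\bU_{-\alpha}$.

\subsection{Chains of Borel subgroups}\label{s:chains}

Put $c(B,B')=\sum_{\alpha\in\Phi_B\smallsetminus\Phi_{B'}}c_\alpha$. A \emph{chain} from $B_0$ to $B_n$ is any sequence $\bfB=(B_0,\dots,B_n)$ of Borel subgroups. Set
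\[
b_\bfB=b_{B_0}\cdots b_{B_n},\qquad c(\bfB)=\sum_i c(B_i,B_{i+1}).
\]
The chain is \emph{full} if two consecutive terms are opposite. For two chains with the same endpoints, $c(\bfB)-c(\bfB')$ is even, and we write $\bfB\approx\bfB'$ if
\[
b_\bfB\cong b_{\bfB'}\tw{\tfrac12(c(\bfB)-c(\bfB'))}.
\]
This equivalence relation is compatible with concatenation.

If $\Phi_C\subset\Phi_B\cup\Phi_{B'}$, then $\bU_C=(\bU_C\cap\bU_B)(\bU_C\cap\bU_{B'})$. Hence inserting $C$ between $B$ and $B'$ changes neither $b_\bfB$ nor $c(\bfB)$. In particular, we may insert a minimal gallery between any two consecutive terms, and any Borel subgroup between two consecutive opposite terms.

\begin{proposition}\label{p:full}
Any two full chains with the same endpoints are equivalent.
\end{proposition}

\begin{proof}
We have $(B,B^-,B')\approx(B,B'^-,B^-,B')\approx(B,B'^-,B')$. Call this class $[B,B']$. We claim that appending $B''$ to $[B,B']$ gives $[B,B'']$. By inserting a minimal gallery, we may assume that $B',B''$ are adjacent along some $\alpha$. Applying \eqref{e:adjacent} to this pair gives
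\[
b_Bb_{B'^-}b_{B'}b_{B''}\cong b_B\,e_{-\alpha}e_\alpha e_{-\alpha}\,e_{\bV^-}e_\bV,\qquad
b_Bb_{B''^-}b_{B''}\cong b_B\,e_\alpha e_{-\alpha}\,e_{\bV^-}e_\bV .
\]
If $-\alpha\in\Phi_B$, then $b_Be_{-\alpha}\cong b_B$, so the two objects are isomorphic; the two values of $c$ also agree. If $\alpha\in\Phi_B$, then $b_B\cong b_Be_\alpha$, so by \eqref{e:absorb} the first object is the second twisted by $\tw{c_\alpha}$; the first value of $c$ exceeds the second by $2c_\alpha$. This proves the claim. By symmetry, the same holds for adding a term on the left.

Every full chain is built by these two operations from some $(C,C^-)$, which lies in the class $[C,C^-]$. So every full chain from $B$ to $B'$ lies in $[B,B']$.
\end{proof}

\subsection{Adding the opposite Borel subgroup}

The hypothesis of Theorem \ref{t:main}(b) is used only in the following proposition.

\begin{proposition}\label{p:saturation}
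If $c_\alpha=h-1$ for all $\alpha\in\Psi_B$, then $\tau(b_B)\sim\tau(b_Bb_{B^-}b_B)$.
\end{proposition}

Let $\cA=\{(\alpha,\lambda):\alpha\in\Phi,\ \lambda\in\Lambda_\alpha\}$, with $F$ acting on the first coordinate. Call $I\subset\cA$ a \emph{tail} if, whenever it contains a pair of level $\lambda$, it contains all pairs of level $>\lambda$. Tails need not be $F$-stable. Let $I_\alpha\subset\bU_\alpha$ be the filtration subgroup with levels $\{\lambda:(\alpha,\lambda)\in I\}$. If $s$ is the least level in $I$, then $\bG_I=\bT^{>s}\prod_\alpha I_\alpha$ is the preimage of a subgroup of $\bG^{\ge s}/\bG^{>s}$, so it is a normal subgroup of $\bG$. Put $\bG_\varnothing=1$. Write $V_I=V\cap\bG_I$ for a subgroup $V$, and abbreviate $e_{(\bU_C)_I}$ to $e_{C,I}$. Define
\[
z_I(B)=b_B\,e_{B^-,I}\,b_B .
\]
Thus $z_\varnothing(B)\cong b_B$ and $z_\cA(B)\cong b_Bb_{B^-}b_B$.

\begin{lemma}\label{l:moves}
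Let $I$ be a tail and let $B,B'$ be any Borel subgroups.
\begin{enumerate}[label=(\alph*)]
\item $z_I(B)\,b_{B'}\sim b_B\,z_I(B')$.
\item $\tau(z_{FI}(B))\sim\tau(z_I(B))$.
\item Let $I'=I\cup\{(\alpha,\lambda)\}$ be a tail. If $\alpha\in\Phi_B$ or $\lambda<d_\alpha$, then $z_{I'}(B)\sim z_I(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose first that $B,B'$ are adjacent along $\alpha$. Since $\bG_I$ is normal, $\bV^-_I$ is normalized by $\bT$ and $\bU_{\pm\alpha}$. So with $K=e_\bV e_{\bV_I^-}e_\bV$,
\[
z_I(B)b_{B'}\cong K\,e_\chi\,e_\alpha e_{I_{-\alpha}}e_\alpha\,e_{-\alpha},\qquad b_Bz_I(B')\cong K\,e_\chi\,e_\alpha\,e_{-\alpha}e_{I_\alpha}e_{-\alpha}.
\]
By \eqref{e:absorb}, both are $\sim Ke_\chi e_\alpha e_{-\alpha}$. In general, take a minimal gallery $\bfB$ from $B$ to $B'$. Then
\[
z_I(B)b_{B'}\cong z_I(B)b_\bfB\sim b_\bfB z_I(B')\cong b_Bz_I(B').
\]

(b) We have $F(z_I(B))=z_{FI}(FB)$. By (a) and two applications of Lemma \ref{l:tau}(a),
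\[
\tau(b_B\,z_{FI}(B))\cong\tau(z_{FI}(B)\,b_{FB})\sim\tau(b_B\,z_{FI}(FB))\cong\tau(z_I(B)\,b_B).
\]
The outer terms are $\tau(z_{FI}(B))$ and $\tau(z_I(B))$.

(c) If $\alpha\in\Phi_B$, then $z_{I'}(B)=z_I(B)$. For the other case, we first show that $b_Be_{C,I}e_{C^-,I}b_B$ is independent of the Borel subgroup $C$. Let $C,C'$ be adjacent along $\beta$; after exchanging them we may assume $\beta\in\Phi_B$. Decompose as in \eqref{e:adjacent}. The factor $e_{I_\beta}$ commutes with $e_{\bV_I}$ and $e_{\bV_I^-}$. It is absorbed by the left copy of $b_B$ in the case of $C$, and by the right copy in the case of $C'$. In both cases we obtain
\begin{equation}\label{e:any root}
b_B\,e_{\bV_I}e_{\bV_I^-}\,e_{I_{-\beta}}\,b_B\cong b_B\,e_{\bV_I}e_{\bV_I^-}\,(e_\chi e_\beta e_{I_{-\beta}}e_\beta)\,b_B .
\end{equation}
This proves the independence. Taking $C=B$ shows that the common value is $z_I(B)$.

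Now suppose $\alpha\notin\Phi_B$ and $\lambda<d_\alpha$. Choose $C,C'$ adjacent along $\beta=-\alpha$, and compute $z_I(B)$ and $z_{I'}(B)$ by \eqref{e:any root}. Passing from $I$ to $I'$ changes none of $\bV_I$, $\bV_I^-$ and $I_\alpha\cap\bU_\alpha^{\ge d_\alpha}$. The claim follows from Lemma \ref{l:rank one}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:saturation}]
Let $I$ be a tail of largest cardinality such that $\tau(z_I(B))\sim\tau(b_B)$. Suppose $I\ne\cA$, and choose $(\alpha,\lambda)\notin I$ with $\lambda$ maximal. Adding this pair to $I$ gives a tail, so $\lambda\ge d_\alpha$ by Lemma \ref{l:moves}(c). Then $c_{-\alpha}=c_\alpha<h-1$, so $-\alpha\notin\Psi_B$. Hence $F^j\alpha\in\Phi_B$ for some $j\geq0$. By Lemma \ref{l:moves}(b),(c), the larger tail $I'=F^jI\cup\{(F^j\alpha,\lambda)\}$ satisfies $\tau(z_{I'}(B))\sim\tau(b_B)$. This is a contradiction, so $I=\cA$.
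\end{proof}

\section{Reduction to a Heisenberg group}\label{s:heis}

In this section we compute $\tau(b_Bb_{B^-})$. We check identities between rank-one local systems on connected smooth schemes on their trace functions over all $\FF_Q$. This suffices by Chebotarev's theorem.

\subsection{The half-depth subgroups}

Call a standard subgroup $H$ \emph{isotropic} if $H_{-\alpha}\subset H_\alpha^\perp$ for all $\alpha$. Let $p_B\colon\bG=\bU_B\bT\bU_{B^-}\to\bT$ be the projection.

\begin{lemma}\label{l:isotropic}
If $H$ is isotropic, then $\cL_H=(p_B^*\cL)|_H$ is independent of $B$ and multiplicative.
\end{lemma}

\begin{proof}
Let $B,B'$ be adjacent along $\alpha$ and let $g\in H(\FF_Q)$. By \eqref{e:SL2} and \eqref{e:adjacent}, the elements $p_B(g)$ and $p_{B'}(g)$ differ by some $\alpha^\vee(1+yz)$ with $v(yz)>d_\alpha$. So the trace function is independent of $B$. It is then left invariant under every $H_\alpha(\FF_Q)$, and it transforms by a character under left translation by $(H\cap\bT)(\FF_Q)$. These groups generate $H(\FF_Q)$, so it is a character.
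\end{proof}

We denote this character of $H(\FF_Q)$ by $\hat\chi$. It is compatible with restriction and with $F$, and it is trivial on $H\cap\bU_B$ for every $B$. Define
\[
J=\bT\prod_\alpha\bU_\alpha^{\ge d_\alpha/2},\qquad J^+=\bT\prod_\alpha\bU_\alpha^{>d_\alpha/2}.
\]

\begin{proposition}\label{p:J}
\begin{enumerate}[label=(\alph*)]
\item $J$ and $J^+$ are $F$-stable subgroups with $[J,J]\subset J^+$. The group $J^+$ is isotropic, and conjugation by $J(\FF_Q)$ fixes the character $\hat\chi$ of $J^+(\FF_Q)$.
\item Put $e_+=e_{J^+,\cL_{J^+}}$. If $K|_J=0$, then $e_+Ke_+=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le s\le h-1$, put
\[
M_{s,\alpha}=\bU_\alpha^{>d_\alpha/2}\cap\bU_\alpha^{>s},\qquad M'_{s,\alpha}=\bU_\alpha^{\ge d_\alpha/2}\cap\bU_\alpha^{>s}.
\]
Then
\[
M_{s,-\alpha}^\perp=\bU_\alpha^{\ge d_\alpha/2}\,\bU_\alpha^{\ge d_\alpha-s},\qquad (M'_{s,-\alpha})^\perp=\bU_\alpha^{>d_\alpha/2}\,\bU_\alpha^{\ge d_\alpha-s}.
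\]
Using a fixed order of the roots, define
\[
J_s=\bT\prod_\alpha M_{s,-\alpha}^\perp,\qquad J_s^+=\bT\prod_\alpha(M'_{s,-\alpha})^\perp,\qquad M_s=J_s^+\cap\bG^{>s}=\bT^{>s}\prod_\alpha M_{s,\alpha}.
\]
The last equality holds because $\lambda>s$ and $\lambda\ge d_\alpha-s$ imply $\lambda>d_\alpha/2$. We have $J_{h-1}=J^+_{h-1}=\bG$ and $M_{h-1}=1$, while $J_0=J$ and $J_0^+=M_0=J^+$.

Let $s$ run downwards through the finite set $\{0,1,\dots,h-1\}\cup\bigcup_\alpha\Lambda_\alpha$. We prove the following on $\FF_Q$-points, for every $Q$:
\begin{quote}
$J_s$ and $J_s^+$ are subgroups, $[J_s,J_s]\subset J_s^+$, and $J_s$ fixes the character $\hat\chi$ of its normal isotropic subgroup $M_s$.
\end{quote}
This is clear for $s=h-1$. Assume it for $s$, and let $s'<s$ be the next value. Put $D=J_s\cap\bG^{>s'}=J_s\cap\bG^{\ge s}$. Then $[J_s,D]\subset J_s^+\cap\bG^{>s}=M_s$. Since $J_s$ fixes $\hat\chi$, the pairing
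\[
\omega(g,g')=\hat\chi(gg'g^{-1}g'^{-1}),\qquad g\in J_s,\ g'\in D,
\]
is multiplicative in each variable. Suppose that each of $g,g'$ lies in $\bT$ or in a root subgroup. Unless they lie in opposite root subgroups, their commutator lies in some $\bU_B$, so $\omega(g,g')=1$. For opposite roots, \eqref{e:SL2} shows that $\omega(u_\alpha(z),u_{-\alpha}(y))$ is the trace of $\cL_\alpha^{-1}$ at $1-yz$. Consequently, for filtration subgroups $W_\alpha\subset D\cap\bU_\alpha$, the common annihilator of the $W_\alpha$ in $J_s$ is $\bT\prod_\alpha(J_s\cap W_{-\alpha}^\perp)$.

Taking $W_\alpha=M_{s',\alpha}$ gives $J_{s'}$, and taking $W_\alpha=M'_{s',\alpha}$ gives $J^+_{s'}$. Being intersections of kernels of characters, both are subgroups containing $[J_s,J_s]$. In particular $M_{s'}\subset D$ is normal in $J_s$. For $m\in M_{s'}$ we have $\hat\chi(gmg^{-1})=\omega(g,m)\hat\chi(m)$. So the stabilizer of $\hat\chi|_{M_{s'}}$ in $J_s$ is exactly $J_{s'}$. This completes the induction and proves (a).

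Let $g\in\bG(\FF_Q)\smallsetminus J$, and let $\delta_g$ be the skyscraper sheaf at $g$. There are consecutive $s>s'$ with $g\in J_s\smallsetminus J_{s'}$. Then $g$ normalizes $M=M_{s'}\subset J^+$ but does not fix $\cL_M$. By (C3), we get $e_{M,\cL_M}\delta_ge_{M,\cL_M}=0$ and hence $e_+\delta_ge_+=0$. Part (b) follows by proper base change.
\end{proof}

\subsection{Hermitian curves}

Let $\psi$ be a nontrivial character of $\FF_p$, with Artin--Schreier sheaf $\cL_\psi$. We use the following fact \cite[Proposition 6.6.1]{BW}. If $\kappa^{q^m}=-\kappa\ne0$, then
\begin{equation}\label{e:hermitian}
H_c^\bullet\big(\bA^1,\cL_\psi(\kappa a^{q^m+1})\big)\text{ lies in degree $1$, has dimension $q^m$, and }\Fr_{q^{2m}}=-q^m\text{ on it.}
\end{equation}

\begin{proposition}\label{p:heis}
The space $\tau(b_Bb_{B^-})$ lies in a single degree $i$, which is the same for $\chi$ and $\chi^{-1}$. Its dimension is $q^{\frac12\sum_\alpha c_\alpha}$, and $\Fr_{q^N}$ acts on it by $\varepsilon_\chi q^{Ni/2}$.
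\end{proposition}

\begin{proof}
Let $\Phi_0=\{\alpha:d_\alpha/2\in\Lambda_\alpha\}$. This set is stable under $F$ and $-1$, and $\sV=J/J^+$ is the direct sum of the lines $\sV_\alpha=J_\alpha/J_\alpha^+$ for $\alpha\in\Phi_0$. For $P\subset\Phi_0$ with $P\cap-P=\varnothing$, the preimage $J(P)\subset J$ of $\bigoplus_{\alpha\in P}\sV_\alpha$ is isotropic. Put $f_P=e_{J(P),\cL_{J(P)}}$. We call $P$ a \emph{polarization} if $\Phi_0=P\sqcup-P$.

\emph{Step 1: restriction to $J$.} By definition $e_+\cong e_{\bU_B\cap J^+}e_\chi e_{\bU_{B^-}\cap J^+}$. Hence $b_Bb_{B^-}\cong(e_{\bU_B}e_+)(e_+e_{\bU_{B^-}})$. Lemma \ref{l:tau}(a) gives
\[
\tau(b_Bb_{B^-})\cong\tau(e_+e_Ze_+),\qquad Z=\bU_{B^-}\bU_{FB}.
\]
By Proposition \ref{p:J}(b), we have $e_+e_Ze_+\sim e_+e_{Z\cap J}e_+$. By uniqueness of the root decomposition, $Z\cap J=(\bU_{B^-}\cap J)(\bU_{FB}\cap J)$. So $\tau(b_Bb_{B^-})\sim\tau(f_{P_1}f_{P_2})$ for the polarizations $P_1=\Phi_0\cap\Phi_{B^-}$ and $P_2=\Phi_0\cap\Phi_{FB}$.

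\emph{Step 2: change of polarization.} By Proposition \ref{p:J}(a), $e_+$ commutes with all complexes supported on $J$. Since $\cL_{J(P)}$ is multiplicative and trivial on root subgroups, $f_P$ is the product of $e_+$ and the idempotents $f_\alpha=e_+e_{J_\alpha}$ for $\alpha\in P$, in any order. In particular $f_\alpha$ and $f_\beta$ commute unless $\beta=-\alpha$. Lemma \ref{l:rank one} gives $f_\alpha f_{-\alpha}f_\alpha\cong f_\alpha\tw1$. So up to $\sim$, a product of objects $f_P$ indexed by polarizations depends only on its first and last factors. For any polarization $P$, it follows that
\[
\tau(f_{P_1}f_{P_2})\sim\tau(f_{P_1}f_P\,f_Pf_{P_2})\cong\tau(f_Pf_{P_2}f_{FP_1}f_{FP})\sim\tau(f_Pf_{FP})\cong\tau(f_P).
\]

\emph{Step 3: calculation for one polarization.} From each pair $\{\fo,-\fo\}$ of nonsymmetric orbits in $\Phi_0$, put one orbit in $P$. In each symmetric orbit $\fo\subset\Phi_0$, of length $2m$, choose a root $\alpha_\fo$ and put $F^{m+1}\alpha_\fo,\dots,F^{2m}\alpha_\fo=\alpha_\fo$ in $P$. By Lemma \ref{l:tau}(c), up to $\sim$ the space $\tau(f_P)$ is induced from the representation of $J^F$ on
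\[
H_c^\bullet(Y,\La^*\cL_{J(P)}),\qquad Y=\{g\in J:\La(g)\in J(P)\}.
\]
The scheme $Y$ is the preimage of $\{a\in\sV: a_\beta=F(a_{F^{-1}\beta})\text{ for all }\beta\notin P\}$. Solving these equations, we can write each element of $Y$ uniquely as
\[
g=\gamma\cdot\prod_\fo u_\fo F(u_\fo)\cdots F^m(u_\fo)\cdot n .
\]
Here $\gamma$ runs over lifts to $J^F$ of the $F$-fixed vectors supported on the nonsymmetric orbits outside $P$. The product is over the symmetric orbits in $\Phi_0$, and $u_\fo\in J_{\alpha_\fo}$ is the Teichm\"uller lift of an arbitrary $a_\fo\in\sV_{\alpha_\fo}$. Finally, $n\in J(P\cap F^{-1}P)$.

We compute $\hat\chi(\La(g))$ on $\FF_Q$-points. It does not depend on $\gamma$. It does not depend on $n$, since $\hat\chi(Fn)=\hat\chi(n)$. Modulo the kernel of $\hat\chi$ on $J^+(\FF_Q)$, root elements of $J$ commute unless their roots are opposite, so we may treat each $\fo$ separately. Let $\omega$ be the pairing on $\sV(\FF_Q)$ obtained by applying $\hat\chi$ to commutators. With $u=u_\fo$ and $w=F(u)\cdots F^m(u)$, we have
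\[
\La(uw)=(w^{-1}u^{-1}wu)\cdot u^{-1}\cdot F^{m+1}(u).
\]
The last two factors lie in root subgroups of $J(P)$. Therefore $\hat\chi(\La(g))=\prod_\fo\omega(F^ma_\fo,a_\fo)$.

Choose a linear coordinate on $\sV_{\alpha_\fo}$ in which $F^{2m}$ is $a\mapsto a^{q^{2m}}$. By \eqref{e:SL2} and the definition of $d_{\alpha_\fo}$, there is a $\kappa\in\FF_{q^N}^\times$ such that, for all $Q$,
\[
\omega(F^ma,a')=\psi\big(\Tr_{\FF_Q/\FF_p}(\kappa a^{q^m}a')\big).
\]
Since $\omega$ is $F$-invariant and alternating, $\omega(F^ma,a')=\omega(F^ma',F^{2m}a)^{-1}$. This says that $\kappa^{q^m}=-\kappa$. So \eqref{e:hermitian} applies to each symmetric orbit. By the K\"unneth formula, $\tau(f_P)$ lies in one degree $i$ and has dimension $q^{\dim\bG/J+\#\Phi_0/2}$. Frobenius acts on it by $q^{Ni/2}\prod_\fo(-1)^{N/\#\fo}$, the product being over the symmetric orbits in $\Phi_0$. These properties are preserved by $\sim$, and all the degrees depend on $\chi$ only through the $d_\alpha$.

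Finally, let $j_\alpha=\dim\bU_\alpha/J_\alpha$. The map $\lambda\mapsto d_\alpha-\lambda$ matches the levels of $\alpha$ in $(d_\alpha/2,d_\alpha)$ with the levels of $-\alpha$ in $(0,d_\alpha/2)$. So $c_\alpha-j_\alpha-j_{-\alpha}$ is $1$ if $\alpha\in\Phi_0$ and is $0$ otherwise. Summing over $\alpha$ gives the dimension. On a symmetric orbit $j_\alpha=j_{-\alpha}$, so the orbit lies in $\Phi_0$ exactly when $c_\fo$ is odd. This gives the sign.
\end{proof}

\section{Torus eigenspaces}\label{s:eigen}

\subsection{A graded inner product formula}

We now write $b_\bfB^\chi$ to show the dependence on $\chi$. Because $\bG=\bU_{B^-}\bT\bU_B$ is a single double coset, inner products can be computed degree by degree.

\begin{proposition}\label{p:pairing}
Let $\bfB$ be a chain from $B$ to $FB$, and let $\bfB'$ be a chain from $B^-$ to $FB^-$. Then
\[
\Big(\tau\big(b_{\bfB'}^{\chi'^{-1}}\big)\otimes\tau\big(b_\bfB^\chi\big)\Big)^{\bG^F}\cong\begin{cases}\Ql\tw{\frac12(c(\bfB)+c(\bfB'))}&\text{if }\chi'=\chi,\\0&\text{otherwise.}\end{cases}
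\]
\end{proposition}

\begin{proof}
Put $K'=b_{\bfB'}^{\chi'^{-1}}$ and $K=b_\bfB^\chi$. The map $(g',g)\mapsto(w,y)=(\La(g'),g'^{-1}g)$ identifies $\bG^F\backslash\bG^2$ with $\bG^2$. So the left side is the cohomology of $\bG^2$ with coefficients in $K'(w)\otimes K(y^{-1}wF(y))$. Write $y=u^-tu$ with $u^-\in\bU_{B^-}$, $t\in\bT$ and $u\in\bU_B$, and substitute $w=u^-w_1F(u^-)^{-1}$. The coefficients become
\[
K'\big(u^-w_1F(u^-)^{-1}\big)\otimes K\big(u^{-1}t^{-1}w_1F(t)F(u)\big)\cong K'(w_1)\otimes K(w_1).
\]
Here we used the equivariance given by the first and last terms of the two chains, and the triviality of $\cL(t^{-1}F(t))$. Integrating over $y$ leaves $H_c^\bullet(\bG,K'\otimes K)\tw{-\dim\bG}$. This is the stalk at $1$ of $(\iota^*K')K\tw{-\dim\bG}$, where $\iota$ is inversion.

Now $\iota^*K'$ is the object attached to $\chi'$ and the reverse of $\bfB'$. If $\chi'\ne\chi$, then $e_{\chi'}e_\chi=0$ and the product vanishes. If $\chi'=\chi$, the product is attached to a full chain from $FB^-$ to $FB$, on which $c$ takes the value $c(\bfB')+c(B^-,B)+c(\bfB)$. By Proposition \ref{p:full} it is isomorphic to $b_{FB^-}b_{FB}\tw{\frac12(c(\bfB)+c(\bfB'))}$. The stalk of $b_{FB^-}b_{FB}$ at $1$ is $\Ql\tw{\dim\bG}$.
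\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $\bfB$ be a full chain from $B$ to $FB$, and let $C$ be any Borel subgroup. Lemma \ref{l:tau}(a), applied with $K=b_Cb_B$, gives
\[
\tau(b_Cb_\bfB b_{FC})\cong\tau(b_\bfB b_{FC}b_{FB}).
\]
On both of these chains $c$ takes the value $c(\bfB)+2c(B,C)$. Together with Proposition \ref{p:full}, this shows that
\[
\tau(b_{\mathbf C})\cong\tau(b_\bfB)\tw{\tfrac12(c(\mathbf C)-c(\bfB))}
\]
for every full chain $\mathbf C$ from $C$ to $FC$. Moreover $\tau(b_Bb_{B^-})\cong\tau(b_Bb_{B^-}b_{FB})$. By Proposition \ref{p:heis}, there are therefore a representation $\pi_\chi$ and an integer $\delta$, both independent of $B$ and $\bfB$, such that $\tau(b_\bfB)$ is $\pi_\chi$ placed in degree $i=\delta-c(\bfB)$. The representation has the stated dimension, $\Fr_{q^N}$ acts by $\varepsilon_\chi q^{Ni/2}$, and $\delta$ is the same for $\chi^{-1}$.

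By Lemma \ref{l:tau}(b), $\pm\pi_\chi$ is the $\chi$-eigenspace in the Euler characteristic of $\La^{-1}(\bU_B\bU_{B^-})$. The character of $\bG^F\times\bT^F$ on this Euler characteristic takes integer values \cite[Proposition 3.3]{DL}, so it is self-dual. Hence $\pi_{\chi^{-1}}$ is dual to $\pi_\chi$. Apply Proposition \ref{p:pairing} to two full chains. We find that $\Hom_{\bG^F}(\pi_{\chi'},\pi_\chi)$ has dimension $1$ if $\chi'=\chi$ and is zero otherwise. So the $\pi_\chi$ are irreducible and pairwise nonisomorphic. Comparing degrees gives $2\delta=0$.

Next apply Proposition \ref{p:pairing} with $\bfB'$ full and $\bfB=(B,FB)$, so that $\tau(b_\bfB)\cong\tau(b_B)$. It shows that $\pi_{\chi'}$ occurs in $\tau(b_B^\chi)$ only if $\chi'=\chi$. In that case it occurs once, in degree $i=-c(B,FB)$, with Frobenius eigenvalue $\varepsilon_\chi q^{Ni/2}$. Since $r_\chi=2\dim X_h^1-c(B,FB)$, part (a) follows from Lemma \ref{l:tau}(b).

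Under the hypothesis of (b), Proposition \ref{p:saturation} gives
\[
\tau(b_B)\sim\tau(b_Bb_{B^-}b_B)\cong\tau(b_Bb_{B^-}b_Bb_{FB}).
\]
The last chain is full, so $\tau(b_B)$ consists of a single copy of $\pi_\chi$. Its degree is given by (a). \qed

\section{Borel subgroups which are not mixing}\label{s:sharp}

\subsection{Necessity at special points}

\begin{proposition}
Suppose that $x_\alpha\in\bZ$ for all $\alpha$, as is the case when $x$ is hyperspecial. Then $H_c^\bullet(X_h^1,\Ql)[\chi]$ is irreducible for all $\chi$ if and only if $B$ is mixing.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{t:main}. For the other, note that $\bG=\bG^{\ge1}$. So $A=\bigoplus_{\alpha\in-\Psi_B}\bU_\alpha/\bU_\alpha^{>1}$ is an $F$-equivariant quotient group of $\bG$ in which $\bT\bU_B$ has trivial image. We obtain a $\bT^F$-invariant surjection $S_h^1\to A^F$. Hence $S_h^1/\bT^F$ has at least $q^{\#\Psi_B}$ components, and the eigenspace of the trivial character $\mathbf 1$ has at least this dimension. It contains the one-dimensional representation $\pi_{\mathbf 1}$, so it is reducible if $\Psi_B\neq\varnothing$.
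\end{proof}

\subsection{Universality}

\begin{theorem}\label{t:universal}
Let $Z$ be an affine scheme of finite type over $\FF_q$. There exist a group $G=\Res_{k_n/k}\GL_m$ and data $(T,x,B)$ with $N=n$ such that the following holds for every $h\geq 2$. For some integer $e$, the graded $\Fr_{q^n}$-module $H^\bullet_c(Z,\Ql)\tw{-e}$ is a direct summand of $H_c^\bullet(X_h^1,\Ql)[\mathbf 1]$.
\end{theorem}

Taking $Z=\bA^1\smallsetminus\{0\}$ shows that purity and concentration in one degree both fail in general. Taking a punctured ordinary elliptic curve shows that the Frobenius eigenvalues need not be roots of unity times powers of $q^{1/2}$. The proof begins with a device familiar from Mn\"ev's theorem \cite{Mne}.

\begin{lemma}\label{l:mnev}
There are integers $r,a,b\ge1$, a set $E\subset\{1,\dots,a\}\times\{1,\dots,b\}$ and constants $\gamma_{ij}\in\FF_q$ such that
\[
Z'=\{(y_1,\dots,y_a,z_1,\dots,z_b)\in(\bA^r)^{a+b}: y_i\cdot z_j=\gamma_{ij}\text{ for }(i,j)\in E\}\cong\GL_r\times Z.
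\]
\end{lemma}

\begin{proof}
After adding variables, $Z$ is defined in coordinates $t_1,\dots,t_{r-1}$ by affine-linear equations and by equations $t_it_j=t_l$ with $i,j,l$ distinct. Impose $y_i\cdot z_j=\delta_{ij}$ for $i,j\le r$. The group $\GL_r$ acts on the $y_i$ by its standard representation and on the $z_j$ by the dual. So $Z'$ is the product of $\GL_r$ and the locus where $(y_i)_{i\le r}$ and $(z_j)_{j\le r}$ both equal the standard basis $\epsilon_0,\dots,\epsilon_{r-1}$. On this locus we can create any constant vector by prescribing its products with the basis. By prescribing products with constant vectors, we can then confine a further vector to any affine subspace defined over $\FF_q$.

Introduce a vector $y=(1,t_1,\dots,t_{r-1})$ subject to the linear equations. For each equation $t_it_j=t_l$, introduce three vectors confined to lines:
\[
z=\epsilon_j-s\epsilon_0,\qquad y'=\epsilon_0+\epsilon_i+s'(\epsilon_j+\epsilon_l),\qquad z'=s''\epsilon_i-\epsilon_l .
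\]
The conditions $y\cdot z=y'\cdot z=y'\cdot z'=y\cdot z'=0$ say exactly that $s=s'=s''=t_j$ and $t_it_j=t_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:universal}]
Put $m=2r+a+b$ and $n=1+\#E$. Let $\mathsf U\subset\GL_{m,\FF_q}$ be the unipotent radical of the upper triangular parabolic with blocks of sizes $r,a,b,r$. Then $\mathsf U=\mathsf A\rtimes\mathsf M$. Here $\mathsf M$ is supported in the blocks $(1,2)$ and $(3,4)$, and the vector group $\mathsf A$ is supported in block rows $1,2$ and block columns $3,4$. Let $\mathsf E\subset\mathsf A$ be the subspace supported in the positions $E$ of the block $(2,3)$.

Identify $G_{\breve k}$ with $\GL_m^n$ so that $F(g_1,\dots,g_n)=(\sigma g_2,\dots,\sigma g_n,\sigma g_1)$, where $\sigma$ is the Frobenius on entries. Let $T$ be the diagonal torus. Let $x=(x_0,\dots,x_0)$, where the parahoric of $x_0$ is the preimage of the above parabolic in $\GL_m(\mathcal O)$. Reduction modulo $\fm$ gives a surjection $\bG\to\mathsf U^n$ whose kernel $\mathbb K$ is connected and contains $\bT$.

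We define $B=(B_1,\dots,B_n)$ by ordering the basis. For $B_1$, take the blocks in the order $3,4,1,2$. The other $B_\nu$ are indexed by $(i,j)\in E$, and for these we use the order
\[
\text{block }4,\quad\text{block $3$ without }j,\quad i,\quad j,\quad\text{block $2$ without }i,\quad\text{block }1.
\]
The image of $\bU_B$ in $\mathsf U^n$ is $\prod_\nu V_\nu$, where $V_1=\mathsf M$ and the other $V_\nu$ are the coordinate lines of $\mathsf E$. By Lang's theorem, $\mathbb K^F\backslash S_h^1$ is an affine space bundle over $Y=\{g\in\mathsf U^n:\La(g)\in\prod_\nu V_\nu\}$, and $\bT^F$ preserves its fibers. So, up to a twist, $H_c^\bullet(Y,\Ql)$ is a summand of $H_c^\bullet(X_h^1,\Ql)[\mathbf 1]$.

Put $\phi=\sigma^n$. With $g_{n+1}=g_1$, we have $g_1^{-1}\phi(g_1)=\prod_{\nu=1}^n\sigma^{\nu-1}(g_\nu^{-1}\sigma g_{\nu+1})$. So the first projection identifies $Y$ with $\{g\in\mathsf U:g^{-1}\phi(g)\in\mathsf M\mathsf E\}$. Writing $g=w\,\phi^{-1}(\mu)$, we get
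\[
Y\cong\{(w,\mu,C)\in\mathsf A\times\mathsf M\times\mathsf E:\phi(w)-w=\mu C\mu^{-1}\}.
\]
If the two blocks of $\mu$ are $y$ and $-z$, then $\mu C\mu^{-1}=\left(\begin{smallmatrix}yC&yCz\\C&Cz\end{smallmatrix}\right)\in\mathsf A$. Let $y_i$ be the columns of $y$ and $z_j$ the rows of $z$. Then
\[
\xi=\Tr(yCz)-\sum_{(i,j)\in E}\gamma_{ij}C_{ij}=\sum_{(i,j)\in E}C_{ij}(y_i\cdot z_j-\gamma_{ij})
\]
is an $\FF_q$-rational linear form in $\mu C\mu^{-1}$. Since $Y\to\mathsf M\times\mathsf E$ is an Artin--Schreier covering, $H_c^\bullet(Y,\Ql)$ has the summand
\[
H_c^\bullet(\mathsf M\times\mathsf E,\cL_\psi(\xi))\cong H_c^\bullet(Z',\Ql)\tw{-\#E}.
\]
The isomorphism comes from integrating over $\mathsf E$. Now apply Lemma \ref{l:mnev} and take the top cohomology of $\GL_r$.
\end{proof}

\subsection{A remaining question}

We do not know whether the converse of Theorem \ref{t:main}(b) holds for each character and each point $x$.

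\begin{question}
If $c_\alpha<h-1$ for some $\alpha\in\Psi_B$, must $H_c^\bullet(X_h^1,\Ql)[\chi]$ have a constituent other than $\pi_\chi$?
\end{question}

\end{document}
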